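\documentclass[pre,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Lifetime of the dam and a sharp threshold for pinned fronts\\ in the discrete nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study dam breaks in the defocusing discrete nonlinear Schr\"odinger equation with coupling $\beta$ and backgrounds $u_-=1$, $|u_+|<1$. Recent work identified a coupling threshold below which the dynamics ceases to resemble the continuum one, and found numerically that the step may then stay pinned as a kink or a breathing front. We treat the pinned regime rigorously in terms of one parameter, $\nu=(1-u_+^2)/\sqrt{8\beta+16\beta^2}$. For large $\nu$ we prove that the solution of the Riemann problem remains a step, with bounded mass transfer, for times at least $\beta^{-1/2}(c\nu)^{\nu}$. The constant $c$ is independent of $\beta$, $u_+$ and the lattice size, and the vacuum case is included. We then construct breathing fronts as exact solutions. For $|u_+|$ bounded away from zero and small $\beta$, exponentially localized fronts exist for every $\nu>1$. This threshold is sharp: no such front exists for $0.9\le\nu\le1$.
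\end{abstract}

\maketitle

\section{Introduction}

The discrete nonlinear Schr\"odinger (DNLS) equation \cite{Kev} describes light in waveguide arrays and condensates in deep optical lattices \cite{Led,Mor}. One of its distinctive predictions is that a repulsive nonlinearity can stop a steep edge from spreading. This self-trapping has been observed with cold atoms \cite{Anker}, and stationary lattice fronts have long been known \cite{Dar}.

In continuum dispersive hydrodynamics, by contrast, a density step is resolved by rarefactions and dispersive shock waves (DSWs) \cite{EH}. For the integrable NLS equation this is a theorem \cite{Jen}. Lattice shocks have been studied through long-wave reductions \cite{KSK}, and numerically far from the continuum limit \cite{Pan}.

Mohapatra, Yang, Chandramouli and Kevrekidis \cite{MYCK} gave a systematic account of DNLS dam breaks; periodic potentials were treated subsequently in \cite{YCK}. From modulation theory, Ref.~\cite{MYCK} obtained a threshold $\beta_c\approx1.4$ above which the dynamics is continuum-like. Well below it, their simulations show large steps that stay in place, as a kink when $u_+=0$ and as a breathing heteroclinic structure otherwise. They analyzed the linear stability of the kink and left the existence and stability of the breathing structure open. Their theory indicates where the rarefaction picture fails. It does not determine whether the dam then holds, or for how long.

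In this work we prove a superexponential lower bound on the lifetime of the dam. We also construct breathing fronts and find the exact threshold for their localization.

Both results have antecedents. Exponentially long stability under fast forcing goes back to Neishtadt \cite{Nei}, and related estimates are known for localized lattice excitations \cite{BFG,Bam}. The decoupling of a rapidly rotating site has been studied in rotator chains \cite{CEW} and in the DNLS \cite{Iub}. Our averaging step is a discrete version of Treschev's averaging in complex time \cite{TZ}. We combine it with variables that remove $u_+$ from the Hamiltonian and with domains adapted to the phonon band. This gives an explicit exponent, uniformly down to the vacuum. The fronts are relatives of quasiperiodic DNLS breathers \cite{JA} and of rotobreathers \cite{MA,TP}, and the principle that a breather frequency should avoid the phonon band is classical \cite{FW}. Continuation from the anti-continuum limit \cite{MA,JA}, however, corresponds here to $\nu\gg1$. We reach the band edge by an a priori estimate, and prove that localization ends there.

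The paper is organized as follows. Section~\ref{sec:setup} sets up the problem, and Sec.~\ref{sec:results} introduces $\nu$ and states the results. Sections~\ref{sec:life} and \ref{sec:fronts} contain the proofs. Section~\ref{sec:class} relates the results to the known wave patterns, and Sec.~\ref{sec:concl} lists open problems.

\section{Setup and step initial data}\label{sec:setup}

We consider
\begin{equation}\label{dnls}
i\dot u_n=-\beta(u_{n+1}+u_{n-1}-2u_n)+|u_n|^2u_n,\qquad\beta>0,
\end{equation}
on $\mathbb Z$, or on a finite interval containing $0$ and $1$ with Neumann boundary conditions. The dam break data are
\begin{equation}\label{step}
u_n(0)=1\quad(n\le0),\qquad u_n(0)=u_+\in(-1,1)\quad(n\ge1).
\end{equation}
Let $\bar\rho_n=1$ for $n\le0$ and $\bar\rho_n=u_+^2$ for $n\ge1$, and let $\Delta=1-u_+^2$ be the density jump. We measure the departure from a step by
\begin{equation}
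\mathcal E(u)=\sum_{n\ne0}|u_{n+1}-u_n|^2+\frac1{2\beta}\sum_n\big(|u_n|^2-\bar\rho_n\big)^2,
\end{equation}
which vanishes for \eqref{step}. The net mass that has crossed the dam is $Q(t)=2\beta\int_0^t\operatorname{Im}(\bar u_0u_1)\,dt'$.

On a finite lattice the energy $\beta\sum|u_{n+1}-u_n|^2+\frac12\sum|u_n|^4$ is conserved, while $\sum\bar\rho_n|u_n|^2$ changes by $-\Delta\cdot Q$. Hence
\begin{equation}\label{balance}
\Delta\cdot Q(t)=\beta\Big[\mathcal E(u)+|u_1-u_0|^2\Big]_0^t .
\end{equation}

\section{Linear dispersion and the pinned regime}\label{sec:results}

Linear waves on a background of density $\rho$ at rest have squared frequency $2\beta\rho d+\beta^2d^2$, where $d=4\sin^2(k/2)$. The largest frequency on either side of the dam is therefore $\sqrt{8\beta+16\beta^2}$. The two backgrounds beat at frequency $\Delta$, and we define
\begin{equation}
\nu=\frac{\Delta}{\sqrt{8\beta+16\beta^2}} .
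\end{equation}
Physically, at least $\nu$ phonons are needed to absorb the energy released when one particle crosses the dam.

\begin{theorem}\label{thm1}
There are absolute constants $c,C>0$ such that the following holds on every finite or infinite lattice. If $1/\nu\le\epsilon\le c$ and $\mathcal E(u(0))\le\epsilon^2$, then
\begin{equation}\label{main}
\mathcal E(u(t))^{1/2}\le\mathcal E(u(0))^{1/2}+\frac C\nu,\qquad|Q(t)|\le\frac{C\beta}{\Delta}\qquad\text{for }|t|\le\beta^{-1/2}\Big(\frac c\epsilon\Big)^{\nu}.
\end{equation}
In particular, for $\nu\ge1/c$ the dam break \eqref{step} satisfies
\[
\sum_n\big(|u_n(t)|^2-\bar\rho_n\big)^2\le C^2\Delta^2\nu^{-4}\qquad\text{for }|t|\le\beta^{-1/2}(c\nu)^\nu .
\]
\end{theorem}

By a \emph{pinned front} we mean a solution of \eqref{dnls} on $\mathbb Z$ of the form
\begin{equation}\label{front}
u_n(t)=\sqrt{\bar\rho_n+s_n(\psi)}\;e^{i\phi_n(\psi)-i\bar\rho_nt},\qquad\psi=\Delta\cdot t .
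\end{equation}
Here $s_n$ and $\phi_n$ are real, $C^1$ and $2\pi$-periodic, $s_n$ is even, $\phi_n$ is odd, and $|s_n|\le\bar\rho_n/2$. Such a solution is time-reversible, as is the dam break. Its phase slips by $2\pi$ per period across the central bond, and across no other. It is positive at $\psi=0$ and has a phase jump of $\pi$ at $\psi=\pi$, so both signs of $u_+$ are covered. The front is \emph{localized} if $\|s_n\|_\infty+\|\phi_{n+1}-\phi_n\|_\infty$ decays exponentially as $|n|\to\infty$.

\begin{theorem}\label{thm2}
For every $u_*\in(0,1)$ there is $\beta_0>0$ such that, for $\beta\le\beta_0$ and $u_*\le|u_+|<1$:
\begin{enumerate}
\item[(i)] if $\nu>1$, a localized pinned front exists;
\item[(ii)] if $0.9\le\nu\le1$, no localized pinned front exists.
\end{enumerate}
At $\nu=1$ there is a pinned front that tends to the two backgrounds, though not exponentially.
\end{theorem}

The constant $\beta_0$ does not depend on $\nu$. The threshold $\nu=1$ is therefore exact at finite coupling.

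\section{Lifetime of the dam}\label{sec:life}

We prove Theorem~\ref{thm1}, first on a finite lattice. All constants in this section are absolute. Put
\[
b=\sqrt\beta,\qquad\omega=\Delta/b,\qquad\tau=bt,\qquad\psi=\omega\tau .
\]
Then $b\le1/\omega$ and $\sqrt8\,\nu\le\omega\le\sqrt{10}\,\nu$. By taking $c$ small we may assume that $\omega$ is as large as needed. The mean over $\psi$ is written $\langle\cdot\rangle$.

\subsection{A formulation independent of $u_+$}

Set
\begin{equation}\label{vars}
w_n=e^{i\bar\rho_nt}u_n,\qquad w_n^*=\bar w_n,\qquad p_n=\frac{|u_n|^2-\bar\rho_n}{b}+b(\delta_{n0}+\delta_{n1}).
\end{equation}
We regard $x=(w,w^*,p)$ as independent complex variables, with brackets
\[
\{w_n,w_n^*\}=-ib,\qquad\{w_n,p_n\}=-iw_n,\qquad\{w_n^*,p_n\}=iw_n^*,
\]
and with different sites commuting. The Jacobi identity holds, and the functions $w_nw_n^*-bp_n$ are Casimirs. Write $X_K=\{x,K\}$. Equation \eqref{dnls} becomes $dx/d\tau=X_{H_0+F}$, where
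\[
H_0=\sum_{n\ne0}(w_{n+1}-w_n)(w^*_{n+1}-w^*_n)+\frac12\sum_np_n^2,\qquad
F=-e^{i\psi}w_0^*w_1-e^{-i\psi}w_0w_1^* .
\]
A point is \emph{real} if $w^*=\bar w$ and $p$ is real. All Hamiltonians below are holomorphic in $x$, smooth and periodic in $\psi$, and real at real points. Their real-time flows thus preserve real points.

Define
\begin{gather*}
W(x)=\max_n\{|w_n|,|w_n^*|\},\\
m(x)=\max\Big\{\max_n|p_n|,\ \sqrt2\max_{n\ne0}|w_{n+1}-w_n|,\ \sqrt2\max_{n\ne0}|w^*_{n+1}-w^*_n|\Big\}.
\end{gather*}
We use the norm $\|x\|=\max(W,m)\le\sqrt8\,|x|_{\ell^\infty}$ and the domains $\mathcal D_r=\{W<1+r,\ m<r\}$, $r\le4$. The ball of radius $\ell$ about any point of $\mathcal D_{r-\ell}$ lies in $\mathcal D_r$.

If $|K|\le\eta$ and $|K'|\le\eta'$ on $\mathcal D_r$, Cauchy's inequality gives $|dK\cdot y|\le\eta\|y\|/\ell$ on $\mathcal D_{r-\ell}$. This bounds the gradient of $K$ in $\ell^1$. Hence, on $\mathcal D_{r-\ell}$,
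\begin{equation}\label{cauchy}
|X_K|_{\ell^1}\le C\eta/\ell,\qquad|\{K,K'\}|\le C\eta\eta'/\ell^2 .
\end{equation}

Let $(\Lambda w)_n$ be the sum of $w_n-w_{n'}$ over the neighbors $n'$ of $n$ on the same side of the dam, so that $|(\Lambda w)_n|\le\sqrt2\,m$. The field $X_{H_0}$ is
\[
w'=-ipw-ib\Lambda w,\qquad w^{*\prime}=ipw^*+ib\Lambda w^*,\qquad p'=iw\Lambda w^*-iw^*\Lambda w .
\]
Thus $|w_n'|,|w_n^{*\prime}|\le(W+\sqrt2b)m$ and $|p_n'|\le\sqrt8\,Wm$, which gives
\begin{equation}\label{XH}
\|X_{H_0}\|\le(\sqrt8\,W+4b)\,m .
\end{equation}
The constant $\sqrt8$ is the scaled band edge. It will produce the exponent $\nu$.

\subsection{Averaging in complex time}

\begin{lemma}\label{lem}
There is $c_1\in(0,1]$ such that, for $1/\omega\le r\le c_1$, a $\psi$-dependent composition of Hamiltonian flows transforms $H_0+F$ into $H_0+G(x)+F_*(x,\psi)$ on $\mathcal D_r$, with
\[
|G|\le C\omega^{-2},\qquad\|X_G\|\le\omega^{-1},\qquad|F_*|\le(Cr)^\nu .
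\]
Each flow is defined on $\mathcal D_r$ for times in $[-1,1]$, and their displacements in $\ell^1$ sum to at most $C/\omega$.
\end{lemma}

\begin{proof}
Adjoin a variable $\mathcal J$ with $\{\psi,\mathcal J\}=1$, and add $\omega\mathcal J$ to the Hamiltonian. Suppose that $Z$ is independent of $\psi$ and
\begin{equation}\label{hom}
\omega\partial_\psi\chi+\{\chi,Z\}=f-\hat f .
\end{equation}
Then $\{\omega\mathcal J+Z,\chi\}=\hat f-f$. If $\Psi^\sigma$ is the flow of $\chi$, the map $\Psi^1$ therefore transforms $Z+f$ into $Z+R$, where
\begin{equation}\label{R}
R=\int_0^1\hat f\circ\Psi^\sigma\,d\sigma+\int_0^1\sigma\,\{f,\chi\}\circ\Psi^\sigma\,d\sigma .
\end{equation}

\emph{First step.} Take $Z=H_0$, $f=F$, and let $\chi$ be the zero-mean solution of $\omega\partial_\psi\chi=F$. Then $\chi$, $|X_\chi|_{\ell^1}$ and $\hat f=\{H_0,\chi\}$ are $O(\omega^{-1})$ on $\mathcal D_4$, and $\langle\hat f\rangle=0$. Neither $F$ nor $\chi$ depends on $p$, so $\{F,\chi\}=O(b/\omega)=O(\omega^{-2})$. Hence $R=\hat f+O(\omega^{-2})$ on $\mathcal D_2$. Put $G_0=\langle R\rangle$ and $F_0=R-G_0$. On $\mathcal D_1$ we obtain $|G_0|+\|X_{G_0}\|\le C\omega^{-2}$ and $|F_0|\le A/\omega$, for any sufficiently large constant $A$.

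\emph{Iteration.} Put $\delta=\omega^{-1}\ln\omega$, $\eta_j=(A/\omega)^{j+1}$, $\ell_j=\eta_j^{1/2}$, $r_0=1$, and
\begin{equation}\label{radii}
r_j'=r_j-\delta\big[\sqrt8\,(r_j+r_j^2)+5/\omega\big],\qquad r_{j+1}=r_j'-3\ell_j .
\end{equation}
Suppose that $r_{j+1}>0$ and that on $\mathcal D_{r_j}$ the Hamiltonian is $Z+f$, with
\[
Z=H_0+G_j,\qquad\|X_{G_j}\|\le1/\omega,\qquad f=F_j=\sum_{k\ne0}f_ke^{ik\psi},\qquad|f|\le\eta_j .
\]
By \eqref{XH}, the square bracket in \eqref{radii} bounds $\|X_Z\|$. The flow $\Phi$ of $Z$, for imaginary times of modulus at most $\delta$, thus maps $\mathcal D_{r_j'}$ into $\mathcal D_{r_j}$. On $\mathcal D_{r_j'}$ define, with $\varsigma=\operatorname{sgn}k$, the Fourier coefficients
\[
\chi_k=-i\varsigma\int_0^\delta e^{-|k|\omega\sigma}f_k\circ\Phi^{i\varsigma\sigma}\,d\sigma,\qquad
\hat f_k=e^{-|k|\omega\delta}f_k\circ\Phi^{i\varsigma\delta}.
\]
Differentiating the integrand in $\sigma$ amounts to applying $i\varsigma(ik\omega+\{\cdot,Z\})$ to it, so \eqref{hom} holds. Parseval's identity and the Cauchy--Schwarz inequality, applied to each sign of $k$, give
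\[
|\chi|\le2\eta_j\int_0^\infty\frac{d\sigma}{\sqrt{e^{2\omega\sigma}-1}}=\frac{\pi\eta_j}{\omega}.
\]
Also $|\hat f|\le2\eta_j\sum_{k\ge1}\omega^{-k}\le4\eta_j/\omega$.

By \eqref{cauchy}, for $|\sigma|\le1$ the map $\Psi^\sigma$ moves points of $\mathcal D_{r_j'-2\ell_j}$ by at most $C\ell_j/\omega$ in $\ell^1$. On that domain \eqref{R} gives $|R|\le C'\eta_j/\omega$, with $C'$ independent of $A$. Fix $A\ge2C'$, and put $G_{j+1}=G_j+\langle R\rangle$ and $F_{j+1}=R-\langle R\rangle$. On $\mathcal D_{r_{j+1}}$ we then have $|F_{j+1}|\le\eta_{j+1}$ and $\|X_{\langle R\rangle}\|\le C\ell_j/\omega$. Since $\sum\eta_j=O(\omega^{-1})$ and $\sum\ell_j=O(\omega^{-1/2})$, the asserted bounds on $G$, $X_G$ and the displacements hold at every stage.

\emph{The radii.} Suppose $r_0,\dots,r_j\ge1/\omega$. For $i\le j$ write $r_{i+1}/r_i=1-\sqrt8\,\delta-e_i$, where
\[
e_i=\sqrt8\,\delta r_i+\frac{5\delta}{\omega r_i}+\frac{3\ell_i}{r_i}.
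\]
Because $r_{i+1}\le(1-\sqrt8\delta)r_i$, we have $j\delta\le\ln\omega$, $\sum\delta r_i\le C$ and $\sum\delta/(\omega r_i)\le C/(\omega r_j)\le C$. Moreover $r_0,r_1\ge1/2$, so
\[
\sum_i\ell_i/r_i\le2\ell_0+2\ell_1+\omega\sum_{i\ge2}\ell_i=O(\omega^{-1/2}).
\]
Thus $\sum e_i\le C$, and the $e_i$ are uniformly small. Using $\ln(1-z)\ge-z-z^2$ for small $z$, and $(j+1)\delta^2\le1$, we find
\[
r_{j+1}\ge c_1e^{-\sqrt8\,(j+1)\delta}
\]
with an absolute $c_1\in(0,1]$. By induction the iteration can be continued up to $J=\lfloor\ln(c_1/r)/(\sqrt8\,\delta)\rfloor$, and $r_J\ge r$. Since $J+1\le\omega$,
\[
|F_J|\le A^{J+1}e^{-\omega\delta(J+1)}\le A^\omega(r/c_1)^{\omega/\sqrt8}\le(Cr)^\nu .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

On real points $H_0^{1/2}$ is a seminorm bounded by $2|x|_{\ell^1}$. By \eqref{vars}, $|H_0^{1/2}-\mathcal E^{1/2}|\le b$. All our flows preserve the Casimirs, so at the points that occur $|w_n|^2\le1+bp_n$, and therefore
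\begin{equation}\label{coer}
W-1\le m\le(2H_0)^{1/2}.
\end{equation}

Apply Lemma~\ref{lem} with $r=B\epsilon$, where $B$ is a large constant. The transformed initial point $y(0)$ is then well defined. As long as the transformed solution $y(\tau)$ stays in $\mathcal D_{r/2}$, we have $|H_0(y)^{1/2}-\mathcal E(u)^{1/2}|\le C/\omega$. For $Z=H_0+G$, Cauchy's inequality and $\|X_Z\|\le Cr$ give
\[
\Big|\frac{d}{d\tau}Z(y)\Big|=|dF_*\cdot X_Z|\le C(Cr)^\nu .
\]
For $|\tau|\le\omega^{-2}(Cr)^{-\nu}$ it follows that $H_0(y(\tau))\le H_0(y(0))+C\omega^{-2}\le C\epsilon^2$, with $C$ independent of $B$. Fix $B$ so large that \eqref{coer} places $y(\tau)$ in $\mathcal D_{r/4}$. Then $y$ cannot leave $\mathcal D_{r/2}$ in this time interval, which contains $|\tau|\le(c/\epsilon)^\nu$ if $c$ is small. This proves the first bound in \eqref{main}, and the second follows from \eqref{balance}.

On an infinite lattice, restrict the data to growing finite intervals, which does not increase $\mathcal E$. The resulting solutions and their time derivatives are uniformly bounded. A subsequence converges at each site, uniformly on the time interval, to a bounded solution of \eqref{dnls}. Bounded solutions are unique, and Fatou's lemma gives \eqref{main}. The last assertion of the theorem is the case $\epsilon=1/\nu$, since $\beta\le\Delta^2/(8\nu^2)$. \hfill$\square$

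\section{Pinned breathing fronts}\label{sec:fronts}

We now prove Theorem~\ref{thm2}. In this section $\nu\ge0.9$, and constants $c,C$ depend only on $u_*$. Put
\[
\gamma=\beta/\Delta\in[\beta,\sqrt\beta\,],\qquad\mu=\Delta^2/(2\beta)=\nu^2(4+8\beta).
\]
We take $\beta_0$, and hence $\gamma$, small.

\subsection{Hydrodynamic form}

Let $\rho_n=\bar\rho_n+s_n$ and $\xi_n=\phi_{n+1}-\phi_n$. The phase difference across the bond $(n,n+1)$ is $\vartheta_n=\xi_n+\delta_{n0}\psi$. Define
\[
j_n=\sqrt{\rho_n\rho_{n+1}}\sin\vartheta_n,\qquad
q_n=\Big(\sqrt{\tfrac{\rho_{n+1}}{\rho_n}}\cos\vartheta_n-1\Big)+\Big(\sqrt{\tfrac{\rho_{n-1}}{\rho_n}}\cos\vartheta_{n-1}-1\Big).
\]
Write $(\nabla s)_n=s_{n+1}-s_n$, $(\nabla^*j)_n=j_{n-1}-j_n$ and $D=\nabla\nabla^*$, so that $0\le D\le4$. Substituting \eqref{front} into \eqref{dnls} gives $s'=2\gamma\nabla^*j$ and $\phi'=(\beta q-s)/\Delta$.

Let $Ig$ be the zero-mean antiderivative of $g-\langle g\rangle$. Since $j$ is odd and $q$ is even, pinned fronts correspond to solutions of
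\begin{equation}\label{fix}
s=\beta\langle q\rangle+2\gamma I\nabla^*j,\qquad\xi=-\mu^{-1}I^2Dj+\gamma I\nabla q
\end{equation}
with $s$ even, $\xi$ odd and $|s_n|\le\bar\rho_n/2$. The phase is recovered as $\phi=\gamma Iq-\mu^{-1}I^2\nabla^*j$. In this class $j$ and $q$ are bounded, whatever $\xi$ is. Thus every solution satisfies
\[
v_n:=\|\xi_n\|_\infty+\gamma^{-1}\|s_n\|_\infty\le C .
\]

Consider \eqref{fix} on the finite lattice $-L<n\le L$, omitting the terms that belong to missing bonds. The right sides are bounded in $C^1$ by $C\gamma$ and $C$ respectively, and have the correct parities. Schauder's theorem therefore gives a solution. It remains to localize this solution uniformly in $L$.

\subsection{Existence above the band edge}

The point of the following estimate is that the softening of $\sin\xi$ dominates the other nonlinear terms, even at $\nu=1$.

Assume $\nu\ge1$. Write $\|g_n\|^2=\pi^{-1}\int_{-\pi}^{\pi}g_n^2\,d\psi$ and $\|g\|^2=\sum_n\|g_n\|^2$, with inner product $(\cdot,\cdot)$, and let $\|g\|_+^2$ be the sum over $n\ge1$. Let $P$ project onto the span of $\cos\psi$ and $\sin\psi$, and let $P^\perp=1-P$. With $\iota_n$ the indicator of $|n|\le3$, put
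\[
\bar v_n=\iota_n+\sum_{|m-n|\le2}v_m,\qquad\mathcal V=\sum_n\bar v_n^4 .
\]
Taylor expansion gives, uniformly in $\psi$,
\begin{align}
j_n&=\bar\rho_n\xi_n+O(\bar v_n^2),\label{e1}\\
j_n^2&=\bar\rho_n^2\sin^2\xi_n+\bar\rho_n(s_n+s_{n+1})\xi_n^2+O(\gamma\bar v_n^4+\iota_n),\label{e2}\\
q_n&=-(2\bar\rho_n)^{-1}(\nabla^*\nabla s)_n+B_n+O(\bar v_n^3).\label{e3}
\end{align}
Here $B_n$ is a quadratic form in the adjacent $\xi_m$ and $s_m/\gamma$, with bounded coefficients independent of $\psi$.

We need two preliminary bounds. Since $I$ maps $L^2$ to $L^\infty$, Eq.~\eqref{fix} implies
\begin{equation}\label{smooth}
v_n\le C\sum_{|m-n|\le2}\big(\|\xi_m\|+\gamma v_m+\iota_m\big).
\end{equation}
Taking $\ell^4$ and $\ell^2$ norms and absorbing the $\gamma$ terms yields
\begin{equation}\label{V}
\mathcal V\le C+C\sum_n\int\xi_n^4\,d\psi,\qquad\sum_nv_n^2\le C+C\|\xi\|^2 .
\end{equation}
Next, $P^\perp s=\beta\langle q\rangle+2\gamma I\nabla^*P^\perp j$, and \eqref{e3} gives $\|\langle q\rangle\|\le C\|P^\perp s\|+C\mathcal V^{1/2}$. With \eqref{e1} we obtain
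\begin{equation}\label{sperp}
\gamma^{-1}\|P^\perp s\|\le C\|P^\perp\xi\|+C\mathcal V^{1/2}.
\end{equation}

Split the linear term in \eqref{e3} as $-\frac12\nabla^*\nabla s+\zeta$, where $\zeta_n=\frac12(1-\bar\rho_n^{-1})(\nabla^*\nabla s)_n$ vanishes for $n\le0$. Since $Is=2\gamma I^2\nabla^*j$, the second equation in \eqref{fix} becomes
\begin{equation}\label{M}
\xi=\mathcal Mj+\gamma I\nabla\big(\zeta+B+O(\bar v^3)\big),\qquad\mathcal M=-I^2\,\frac{2\beta D+\beta^2D^2}{\Delta^2}.
\end{equation}
The same identity for $Is$ gives $|(\xi,I\nabla\zeta)|\le C\gamma\Delta(1+\|\xi\|_+^2)$. The operator $\mathcal M$ is symmetric, with norm at most $(k\nu)^{-2}$ on the $k$th harmonic. Hence
\[
2(\xi,\mathcal Mj)\le\nu^{-4}\|P\xi\|^2+\tfrac1{16}\|P^\perp\xi\|^2+\|j\|^2 .
\]
As $\xi_n$ is bounded, $\bar\rho_n^2\sin^2\xi_n\le\bar\rho_n\xi_n^2-c\,\xi_n^4$. So \eqref{e2} and \eqref{V} give
\[
\|j\|^2\le\|\xi\|^2-\Delta\|\xi\|_+^2-c\mathcal V+C+\mathcal T,\qquad
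\mathcal T=\frac1\pi\sum_n\bar\rho_n\int(s_n+s_{n+1})\xi_n^2\,d\psi .
\]

The cubic terms $\mathcal T$ and $\gamma(\xi,I\nabla B)$ remain. Each is $\gamma$ times a sum of integrals of three neighboring factors taken from $\xi$, $I\xi$ and $s/\gamma$, with bounded coefficients. A product of three first harmonics has zero mean. After splitting each factor with $P+P^\perp$, every surviving term thus contains a $P^\perp$. By the Cauchy--Schwarz inequality and \eqref{sperp}, both cubic terms are bounded by
\[
C\gamma\,\mathcal V^{1/2}\big(\|P^\perp\xi\|+\gamma^{-1}\|P^\perp s\|\big)\le C\gamma\big(\mathcal V+\|P^\perp\xi\|^2\big).
\]
We now pair \eqref{M} with $2\xi$ and collect these estimates. For small $\gamma$,
\begin{equation}\label{apriori}
(1-\nu^{-4})\|P\xi\|^2+\tfrac12\|P^\perp\xi\|^2+c\,\mathcal V\le C,
\end{equation}
uniformly in $L$ and in $\nu\ge1$.

Letting $L\to\infty$ along a subsequence (Arzel\`a--Ascoli), we obtain a pinned front with $v\in\ell^4$. This gives the front asserted at $\nu=1$. For $\nu>1$, Eqs.~\eqref{V} and \eqref{apriori} also give $v\in\ell^2$.

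To see that the decay is exponential, use \eqref{e1} and \eqref{e3} on each side of the dam. For $\pm n\ge6$,
\begin{equation}\label{far}
\xi_n=(\mathcal M_\pm\xi)_n+O\Big(\sum_{|m-n|\le4}v_m^2\Big),\qquad
\mathcal M_\pm=-I^2\,\frac{2\beta u_\pm^2D+\beta^2D^2}{\Delta^2},
\end{equation}
and $\|\mathcal M_\pm\|\le\nu^{-2}$. Let $T_k^2=\sum_{|n|\ge k}\|\xi_n\|^2$ and $U_k^2=\sum_{|n|\ge k}v_n^2$. As $k\to\infty$, Eqs.~\eqref{far} and \eqref{smooth} give
\[
T_k\le\nu^{-2}T_{k-4}+o(1)\,U_{k-4},\qquad U_k\le CT_{k-4}+C\gamma U_{k-4}.
\]
Choose $\theta>0$ with $\nu^{-2}+C\theta<1$. For large $k$, the quantity $T_k+\theta U_k$ contracts by a fixed factor every four steps. This proves (i).

\subsection{Nonexistence inside the band}

Let $0.9\le\nu\le1$, and suppose that a localized front exists. We show that the first harmonic of the current must stay small from $n=-\infty$ up to the dam, where the phase slip forces it to be large.

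Here $3.24\le\mu\le4+8\beta$ and $\Delta=2\mu\gamma$, so $\rho_n=1+O(\gamma)$ for all $n$. With $g_n=\sin\vartheta_n$ we have $|j_n-g_n|\le C\gamma|g_n|$ and
\begin{equation}\label{rotor}
\xi=-\mu^{-1}I^2Dg+E,\qquad E=\gamma I\nabla q-\mu^{-1}I^2D(j-g).
\end{equation}
Let $a_n$ and $\alpha_n$ be the coefficients of $\sin\psi$ in $\xi_n$ and $g_n$. Put $x_n=\|\xi_n\|_\infty$, $y_n=\|g_n\|_\infty$ and $e_n=\|E_n\|_\infty$. For all $n$ we have $y_n\le1$ and $|\alpha_n|\le4/\pi$. For $n\ne0$ we also have $y_n\le x_n$ and
\begin{equation}\label{n1}
|a_n-\alpha_n|\le\frac4\pi\,\frac{x_n^3}6\le0.213\,x_n^3 .
\end{equation}

For an odd function $f$, the Cauchy--Schwarz inequality gives
\[
\|I^2P^\perp f\|_\infty\le(\pi^4/90-1)^{1/2}\sqrt2\,\|f\|_\infty\le0.41\|f\|_\infty .
\]
The higher harmonics and the first harmonic of \eqref{rotor} therefore yield
\begin{gather}
x_n\le|a_n|+0.13\,(y_{n-1}+2y_n+y_{n+1})+Ce_n,\label{n2}\\
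\mu a_n=2\alpha_n-\alpha_{n-1}-\alpha_{n+1}+O(e_n).\label{n3}
\end{gather}

\emph{Step 1: $z_n:=x_n+\|s_n\|_\infty=O(2^n)$ as $n\to-\infty$.} The implied constants in this step may depend on the front. By localization, $z_n=O(\lambda^n)$ for some $\lambda>1$. Put $\lambda_1=\min(\lambda^2,2)$. Equation \eqref{far} holds for every pinned front, and its first harmonic reads
\[
(\beta^2D^2+2\beta D-\Delta^2)a=\beta^2(D-d_1)(D-d_2)a=O(\lambda_1^n).
\]
Here $d_1\in(0,4]$ because $\nu\le1$, and $d_2<-2/\beta$. Two characteristic roots lie on the unit circle, and the others are $\lambda_*^{\pm1}$ with $\lambda_*>2/\beta$. None has modulus $\lambda_1$, so there is a particular solution of size $O(\lambda_1^n)$. Homogeneous solutions that vanish at $-\infty$ are multiples of $\lambda_*^n$. Hence $a_n=O(\lambda_1^n)$.

By \eqref{n2} and \eqref{fix}, there is then a constant $K$ such that, for all $n$,
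\[
z_n\le K\lambda_1^n+0.13\,(z_{n-1}+2z_n+z_{n+1})+C\gamma\sum_{|m-n|\le2}z_m .
\]
The convolution on the right is a contraction on $\ell^\infty$, and multiplies $\lambda_1^n$ by at most $0.585+C\gamma<1$. Iterating the inequality gives $z_n=O(\lambda_1^n)$. Finitely many repetitions reach $\lambda_1=2$.

\emph{Step 2: induction toward the dam.} Put $M_k=\sup_{n\le k}2^{k-n}x_n$. By Step 1, $M_k\to0$ as $k\to-\infty$. Assume $M_{k-1}\le1/3$ for some $k\le0$. All bounds below are uniform in $k$ and in the front.

For every $n$ we have $|\sin\vartheta_n|+|1-\cos\vartheta_n|\le3\cdot2^{n-k}$. The number $S=\sup_n2^{k-n}\|s_n\|_\infty$ is finite by Step 1, and $|q_n|\le C(1+S)2^{n-k}$. The first equation in \eqref{fix} gives $S\le C\beta S+C\gamma$. Hence $S\le C\gamma$, and $e_n\le C\gamma2^{n-k}$ for all $n$.

Define $\kappa\in(0,\pi]$ by $2\cos\kappa=2-\min(\mu,4)$. By \eqref{n1} and \eqref{n3}, for $n<k$,
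\[
|\alpha_{n+1}-2\alpha_n\cos\kappa+\alpha_{n-1}|\le0.88\,x_n^3+C\gamma2^{n-k}.
\]
The Green's function of this recurrence is $\sin(m\kappa)/\sin\kappa$, of modulus at most $m$, and no nonzero homogeneous solution vanishes at $-\infty$. Therefore
\begin{equation}\label{n4}
|\alpha_n|\le0.88\sum_{m\ge1}m\,x_{n-m}^3+C\gamma2^{n-k},\qquad n\le k .
\end{equation}
Since $x_{k-m}\le2^{1-m}/3$ and $\sum m\,8^{1-m}=64/49$, Eqs.~\eqref{n4} and \eqref{n3} give
\begin{equation}\label{n5}
|\alpha_k|\le0.05,\qquad|\alpha_{k-1}|\le0.01,\qquad|a_k|\le\frac{4/\pi+0.11}{3.24}+C\gamma\le0.43 .
\end{equation}

Suppose now that $k\le-1$. From \eqref{n2}, $x_k\le0.43+0.13(\frac13+2x_k+1)+C\gamma$, so $x_k\le0.82$. For $n\le k$, Eqs.~\eqref{n1} and \eqref{n4} then give
\[
2^{k-n}|a_n|\le\Big(0.213\cdot0.82^2+\frac{0.88}9\cdot\frac{32}{49}\Big)M_k+C\gamma\le0.22M_k+C\gamma .
\]
Inserting this in \eqref{n2}, with $y_{k+1}\le1$, we find
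\[
M_k\le0.22M_k+0.13\big[2.5M_k+\max(1,2M_k)\big]+C\gamma .
\]
If $M_k\ge1/2$, this reads $M_k\le0.805M_k+C\gamma$, which is impossible. Hence $M_k\le0.13/0.455+C\gamma<1/3$. By induction $M_{-1}\le1/3$, and so \eqref{n5} holds with $k=0$.

\emph{Step 3: the central bond.} From \eqref{rotor},
\[
\|P^\perp\xi_0\|\le\frac{\sqrt2}{4\mu}\Big(\frac13+2+1\Big)+C\gamma\le0.37 .
\]
With $|a_0|\le0.43$ this gives $\|\xi_0\|\le0.57$. Consequently
\[
|\alpha_0-1|\le\|\sin(\psi+\xi_0)-\sin\psi\|\le0.57,
\]
which contradicts $|\alpha_0|\le0.05$. This proves (ii) and completes the proof of Theorem~\ref{thm2}. \hfill$\square$

\section{Classification of the pinned wave patterns}\label{sec:class}

\subsection{Weak coupling with a nonzero background}

Theorem~\ref{thm2} adds to the $(\beta,u_+)$ diagram of \cite{MYCK} the curve
\begin{equation}\label{curve}
u_+^2=1-\sqrt{8\beta+16\beta^2}.
\end{equation}
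Larger jumps support localized fronts, whose density has period $2\pi/(1-u_+^2)$.

This curve differs from the modulation-theory threshold. According to \cite{MYCK}, the simple wave construction fails at $1-|u_+|=2\sqrt{2\beta}\,E(\pi/4,2)$, where $E(\cdot,\cdot)$ is the incomplete elliptic integral of the second kind. As $\beta\to0$ this corresponds to $\nu=2E(\pi/4,2)\approx1.2$. Exact pinned fronts thus exist before the modulation equations lose hyperbolicity.

For $\nu\ge2$, Eqs.~\eqref{V} and \eqref{apriori} bound $\sum v_n^2$, and hence $\|j\|$ and $\|q\|$. Equation \eqref{fix} then gives $\sum\|\xi_n\|_\infty^2\le C\nu^{-2}$ and $\sum\|s_n\|_\infty^2\le C\beta\nu^{-2}$, so the fronts constructed above have $\mathcal E\le C\nu^{-2}$. For large $\nu$, Theorem~\ref{thm1} shows that perturbed fronts with $\mathcal E=O(\nu^{-2})$ stay pinned for times $\beta^{-1/2}(c\nu)^\nu$.

The simulations of these fronts in \cite{MYCK} use $\beta=0.1$, which we have not shown to lie below $\beta_0$. They are nevertheless consistent with \eqref{curve}, which gives $|u_+|\approx0.14$. For $u_+=-0.1$ ($\nu\approx1.01$) that work reports oscillations that decay away from the dam and have period about $6.4$; our period is $6.35$. For $u_+=0.4$ and $u_+=-0.5$ ($\nu\approx0.86$ and $0.77$) it reports a periodic wave on the left of the dam.

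\subsection{The vacuum dam break}

For $u_+=0$ and small $\beta$, Theorem~\ref{thm1} shows that a mass of at most $C\beta$ enters the vacuum up to the time
\[
\exp\left(\frac{\ln(1/\beta)-C}{4\sqrt{2\beta}}\right).
\]
Throughout this time the density stays within $O(\beta)$ of the step in $\ell^2$. The same holds for all data with $\mathcal E=O(\beta)$. These include the small-coupling kink of \cite{MYCK} and its $O(\beta)$ perturbations in $\ell^2$, so we obtain a nonlinear counterpart of the linear stability found there.

\section{Conclusions and open problems}\label{sec:concl}

We have shown that a DNLS dam with large $\nu$ holds for a time of at least $\beta^{-1/2}(c\nu)^\nu$, uniformly in the right background and the lattice size. At weak coupling we have constructed localized breathing fronts for all $\nu>1$, and shown that $\nu=1$ is the exact end of this range.

Several questions remain. We have not computed $c$ or $\beta_0$, and Theorem~\ref{thm1} does not reach $\nu=1$. It gives a lower bound only: the dam may hold forever, and we have not proved that the solution converges to a front. The nonexistence statement concerns reversible fronts with a single slipping bond and $0.9\le\nu\le1$. It does not exclude embedded fronts at smaller $\nu$, or fronts with several phase slips. Finally, a rigorous derivation of the rarefaction and DSW patterns above $\beta_c$ is still open.

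\begin{thebibliography}{99}
\bibitem{Kev} P. G. Kevrekidis, \emph{The Discrete Nonlinear Schr\"odinger Equation} (Springer, Berlin, 2009).
\bibitem{Led} F. Lederer \emph{et al.}, Phys. Rep. \textbf{463}, 1 (2008).
\bibitem{Mor} O. Morsch and M. Oberthaler, Rev. Mod. Phys. \textbf{78}, 179 (2006).
\bibitem{Anker} Th. Anker \emph{et al.}, Phys. Rev. Lett. \textbf{94}, 020403 (2005).
\bibitem{Dar} S. Darmanyan, A. Kobyakov, F. Lederer, and L. V\'azquez, Phys. Rev. B \textbf{59}, 5994 (1999).
\bibitem{EH} G. A. El and M. A. Hoefer, Physica D \textbf{333}, 11 (2016).
\bibitem{Jen} R. Jenkins, Regularization of a sharp shock by the defocusing nonlinear Schr\"odinger equation, arXiv:1402.4708.
\bibitem{KSK} A. M. Kamchatnov, A. Spire, and V. V. Konotop, J. Phys. A \textbf{37}, 5547 (2004).
\bibitem{Pan} P. Panayotaros, J. Nonlinear Opt. Phys. Mater. \textbf{25}, 1650045 (2016).
\bibitem{MYCK} S. Mohapatra, S. Yang, S. Chandramouli, and P. G. Kevrekidis, Dam breaks in the discrete nonlinear Schr\"odinger equation, arXiv:2507.11529.
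\bibitem{YCK} S. Yang, S. Chandramouli, and P. G. Kevrekidis, Dispersive shock waves in periodic lattices, arXiv:2511.14549.
\bibitem{Nei} A. I. Neishtadt, J. Appl. Math. Mech. \textbf{48}, 133 (1984).
\bibitem{BFG} G. Benettin, J. Fr\"ohlich, and A. Giorgilli, Commun. Math. Phys. \textbf{119}, 95 (1988).
\bibitem{Bam} D. Bambusi, Nonlinearity \textbf{9}, 433 (1996).
\bibitem{CEW} N. Cuneo, J.-P. Eckmann, and C. E. Wayne, Energy dissipation in Hamiltonian chains of rotators, arXiv:1702.06464.
\bibitem{Iub} S. Iubini \emph{et al.}, Dynamical freezing of relaxation to equilibrium, Phys. Rev. Lett. \textbf{122}, 084102 (2019).
\bibitem{TZ} D. Treschev and O. Zubelevich, \emph{Introduction to the Perturbation Theory of Hamiltonian Systems} (Springer, Berlin, 2010).
\bibitem{JA} M. Johansson and S. Aubry, Nonlinearity \textbf{10}, 1151 (1997).
\bibitem{MA} R. S. MacKay and S. Aubry, Nonlinearity \textbf{7}, 1623 (1994).
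\bibitem{TP} S. Takeno and M. Peyrard, Physica D \textbf{92}, 140 (1996).
\bibitem{FW} S. Flach and C. R. Willis, Phys. Rep. \textbf{295}, 181 (1998).
\end{thebibliography}

\end{document}
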